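\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{KO}{Theorem (K\"uhn and Osthus)}

\title[Hamilton Berge decompositions for all $n$]{A short proof of the Hamilton Berge decomposition theorem, for all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $3\le k<n$. Delete any set of fewer than $n$ edges from the complete $k$-uniform hypergraph on $n$ vertices, so that the number of remaining edges is divisible by $n$. We prove that the remaining edges decompose into Hamilton Berge cycles. This contains a theorem of K\"uhn and Osthus and removes its lower bounds on $n$. In particular it gives every case of a conjecture of Bermond, Germa, Heydemann and Sotteau. The proof is a degree count, and the only result it quotes is Hall's marriage theorem.
\end{abstract}

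\maketitle

\section{Introduction}

Let $K_n^{(k)}$ be the complete $k$-uniform hypergraph on $n$ vertices. A \emph{Hamilton Berge cycle} in an $n$-vertex hypergraph is a sequence $v_1,e_1,\dots,v_n,e_n$ of distinct vertices $v_i$ and distinct edges $e_i$ with $\{v_i,v_{i+1}\}\subseteq e_i$, where $v_{n+1}=v_1$. Bermond, Germa, Heydemann and Sotteau~\cite{BGHS} conjectured that the edges of $K_n^{(k)}$ can be partitioned into Hamilton Berge cycles whenever $n$ divides $\binom nk$.

\subsection*{Previous results}
The case $k=2$ is Walecki's theorem (see~\cite{Lucas}). The case $k=3$ is due to Bermond~\cite{Bermond} and Verrall~\cite{Verrall}, whose results also cover $K_n^{(3)}$ minus a perfect matching. The main result for general $k$ is the following, from~\cite{KO}.

\begin{KO}
Let $3\le k<n$. Then $K_n^{(k)}-M$ has a decomposition into Hamilton Berge cycles in each of the following cases.
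\begin{itemize}
\item[(i)] Either $k\ge5$ and $n\ge20$, or $k=4$ and $n\ge30$; and $M$ is any set of fewer than $n$ edges such that $n$ divides $\binom nk-|M|$.
\item[(ii)] $k=3$ and $n\ge100$; and $M$ is empty if $n$ divides $\binom n3$, and is a perfect matching otherwise.
\end{itemize}
\end{KO}

K\"uhn and Osthus fix a list of Hamilton cycles of the graph $K_n$, taken from Tillson's decomposition of the complete digraph, and use Hall's theorem to match the edges of these cycles with hyperedges containing them. They verify Hall's condition using three consequences of the Kruskal--Katona theorem, with separate estimates for $k=3$, $k=4$, $5\le k\le n-3$ and $k=n-2$.

Javadi, Khodadadpour and Omidi~\cite{JKO} extended this method to Berge paths and cycles of arbitrary lengths, for $n\ge108$, $54$ and $38$ when $k=3$, $k=4$ and $k\ge5$ respectively. Bahmanian and Haghshenas~\cite{BH}, again using the Kruskal--Katona theorem, lowered the bounds $30$ and $100$ above to $23$ and $85$. Using Baranyai's theorem, they also proved the conjecture for $k\ge(n+1)/2$.

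\subsection*{What is new}
We give a shorter and more elementary proof of a stronger statement.

\begin{theorem}\label{main}
Let $3\le k<n$, and let $M$ be any set of fewer than $n$ edges of $K_n^{(k)}$ such that $n$ divides $\binom nk-|M|$. Then $K_n^{(k)}-M$ has a decomposition into Hamilton Berge cycles.
\end{theorem}

This clearly contains~(i). It also contains~(ii): if $n\nmid\binom n3$, then $3\mid n$, and $\binom n3-\frac n3=n\cdot\frac{n(n-3)}6$ is a multiple of $n$. Taking $M=\emptyset$ gives the conjecture for all $3\le k<n$. To my knowledge, it had not previously been proved for all small $n$.

We keep K\"uhn and Osthus's reduction to a matching problem. The new step is to verify Hall's condition \emph{one vertex at a time}, using the fact that a union of Hamilton cycles is regular. The Kruskal--Katona theorem is then replaced by the trivial fact that a vertex with $d$ neighbours lies in at most $\binom d{k-1}$ hyperedges, and one computation covers all $3\le k\le n-2$. (Comparing a family with its shadow vertex by vertex is also the idea of Keevash's proof~\cite{Keevash} of Lov\'asz's form of the Kruskal--Katona theorem.) Tillson's theorem is not needed either, since Walecki's zigzag cycles suffice for both parities of $n$.

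\section{The proof}

We call the edges of the graph $K_n$ \emph{pairs}. The following lemma is Walecki's construction, and we include the proof for completeness.

\begin{lemma}\label{zigzag}
For all $n\ge3$ and $t\ge1$ there are Hamilton cycles $C_0,\dots,C_{t-1}$ of $K_n$, not necessarily distinct, such that the multiplicities $\mu(p)=|\{i:p\in E(C_i)\}|$ of any two pairs differ by at most $1$.
\end{lemma}

\begin{proof}
Take the vertex set $\mathbb Z_{n-1}\cup\{\infty\}$. For $x,y\in\mathbb Z_{n-1}$, give the pair $xy$ the colour $x+y$ and the pair $x\infty$ the colour $2x$. The pairs of colours $0$ and $1$ form the Hamilton cycle $\infty,0,1,-1,2,-2,\dots,\infty$, in which each residue is listed once. Adding $i$ to every residue shows that the pairs of colours $2i$ and $2i+1$ form a Hamilton cycle $C_i$. For a pair $p$ of colour $c$, the multiplicity $\mu(p)$ is the number of integers in $\{0,1,\dots,2t-1\}$ congruent to $c$ modulo $n-1$. These numbers differ by at most $1$.
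\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k=n-1$, then $M=\emptyset$ and $K_n^{(k)}$ is itself a Hamilton Berge cycle (let $e_i$ omit $v_{i+2}$, with indices modulo $n$). So assume $3\le k\le n-2$, and write
\[
D:=\binom{n-1}{k-1}=kt+r\qquad\text{with integers $t,r$ and }0\le r<k .
\]
Since $\binom nk/n=D/k$, the hypergraph $H=K_n^{(k)}-M$ has exactly $tn$ edges. The remainder $r$ satisfies
\begin{equation}\label{rem}
r\le\binom{n-3}{k-3}\qquad\text{and}\qquad k+2r\le(n-1)(k-2).
\end{equation}
Indeed, if $k\ge4$, then $r\le k-1\le n-3\le\binom{n-3}{k-3}$ and $k+2r\le3k-2\le5(k-2)\le(n-1)(k-2)$. If $k=3$, then $n\ge5$ and $r=0$, unless $3\mid n$, in which case $n\ge6$ and $r=1$.

\medskip\noindent\emph{The matching.}
Take $C_0,\dots,C_{t-1}$ and $\mu$ from Lemma~\ref{zigzag}. Call $(i,p)$ a \emph{slot} if $p\in E(C_i)$; there are $tn$ slots. Form a bipartite graph by joining an edge $e$ of $H$ to the slot $(i,p)$ whenever $p\subseteq e$. A perfect matching in this graph proves the theorem, because the edges matched to the $n$ slots of $C_i$ form a Hamilton Berge cycle.

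Let $S\subseteq E(H)$, and let $G$ be the graph on $V(H)$ formed by the pairs that lie in some member of $S$. By Hall's theorem~\cite{Hall}, it suffices to show that $S$ has at least $|S|$ neighbouring slots, that is,
\begin{equation}\label{hall}
|S|\le\sum_{p\in E(G)}\mu(p).
\end{equation}
If $G$ is complete, the right side is $tn$ and we are done. So fix a pair $xy\notin E(G)$. For a vertex $v$, let $s(v)$ be the number of members of $S$ containing $v$, and let $w(v)$ be the total multiplicity of the pairs of $G$ containing $v$. We claim that
\begin{equation}\label{local}
2s(v)\le k\,w(v)\qquad\text{for every vertex }v.
\end{equation}
Summing \eqref{local} over $v$ and dividing by $2k$ gives \eqref{hall}.

To prove \eqref{local}, let $d$ be the degree of $v$ in $G$. We may assume $s(v)>0$, so that $d\ge k-1$. Note that the multiplicities of all $n-1$ pairs at $v$ sum to $2t$.

\medskip\noindent\emph{Case 1: $d=n-1$.}
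Here $w(v)=2t$ and $v\notin\{x,y\}$. None of the $\binom{n-3}{k-3}$ sets of size $k$ containing $\{v,x,y\}$ belongs to $S$. By \eqref{rem}, $s(v)\le D-r=kt$, which is \eqref{local}.

\medskip\noindent\emph{Case 2: $d=n-1-j$ with $j\ge1$.}
The $d$ pairs of $G$ at $v$ have average multiplicity $w(v)/d$, so each of the other $j$ pairs at $v$ has multiplicity at most $w(v)/d+1$. Hence $2t\le(n-1)w(v)/d+j$, that is,
\begin{equation}\label{w}
w(v)\ge\frac d{n-1}\,(2t-j).
\end{equation}
On the other hand, a member of $S$ containing $v$ consists of $v$ and $k-1$ of its neighbours in $G$. Therefore
\begin{equation}\label{s}
\begin{split}
s(v)\le\binom d{k-1}
&=D\cdot\frac d{n-1}\cdot\frac{d-k+2}{n-2}\cdot\prod_{i=1}^{k-3}\frac{d-i}{n-2-i}\\
&\le\frac d{n-1}\left(D-D\,\frac{j+k-3}{n-2}\right),
\end{split}
\end{equation}
since the product over $i$ is at most $1$ and $d-k+2=(n-2)-(j+k-3)$. As $2\le k-1\le n-3$, we have $D\ge\binom{n-1}2$. Together with \eqref{rem}, this gives
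\[
2D\,\frac{j+k-3}{n-2}\ \ge\ (n-1)(j-1)+(n-1)(k-2)\ \ge\ kj+2r .
\]
Substituting this into \eqref{s} and then using \eqref{w}, we obtain
\[
2s(v)\le\frac d{n-1}\,(2D-2r-kj)=\frac{kd}{n-1}\,(2t-j)\le k\,w(v).
\]
This proves \eqref{local}, and with it the theorem.
\end{proof}

\end{document}
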